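# Tides on D-branes: the phase shift beyond the annulus

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase shift of two D-branes is calculated one order in the string coupling beyond the annulus. For parallel D$p$-branes with $p\le 5$, at any velocity, the three-boundary amplitude is an explicit integral of Euler's beta function, up to terms exponentially small in the impact parameter. This gives all power corrections in $\alpha'$ to the second-order force. The imaginary part describes tidal excitation. Assuming Regge boundedness, it makes the absorptive radius of a fast D-particle grow at this order like $\gamma^{1/8}$, rather than logarithmically. The power corrections are extended to many D-particles and to branes at angles.

## 1 Foreword

Galileo wanted to name his *Dialogue* after the tides, which he took as proof that the Earth moves. The argument fails for the sea, but it works for D-branes. Two parallel D-branes at rest exert no force on each other (Polchinski 1995), and raise no tides. Once they move, each is deflected and deformed by the field of the other.

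The effect is contained in the phase shift $\delta=\delta_1+\delta_2+\cdots$, where $\delta_n\propto g_s^{\,n-1}$. The first term is the annulus of Bachas (1996), which is the subject of section 5 of his lectures (Bachas 1998). It treats the branes as rigid. Its imaginary part, due to pairs of stretched strings, describes a black disk that grows logarithmically with energy (see also McAllister and Mitra 2005).

Much less is known about $\delta_2$. Its supergravity limit contains the $v^6/r^{14}$ force of Becker *et al* (1997), and is known at all velocities (Caron-Huot and Zahraee 2019, Di Vecchia *et al* 2021). One correction, of the form $v^8/r^{18}$, was inferred from the $R^4$ term of M-theory by Becker and Becker (1998) and by Keski-Vakkuri and Kraus (1998). The corresponding worldvolume couplings were studied by Bachas *et al* (1999). On the worldsheet, Magnea *et al* (2015) treat three boundaries in the Neveu-Schwarz sector and take the gauge-theory limit. Di Vecchia and Maskalaniec (2026) add an emitted graviton to the annulus. I know of no calculation of $\delta_2$ to all orders in $\alpha'$.

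To state the result, let $T$ be the tension of the branes, $V$ their spatial volume, $\kappa$ the gravitational coupling and $\ell_s=\sqrt{\alpha'}$. Let $v$ be the relative velocity, $\gamma=(1-v^2)^{-1/2}$ and $\lambda=\gamma v$. Set $\sigma=1$ for two branes and $\sigma=-1$ for a brane and an antibrane. The impact parameter $b$ lies in $D=8-p\ge3$ dimensions, where the Euclidean propagator of mass $m$ is $\Delta_D(m;b)$. We will show that, for any fixed $v$ and any $0<\mu<1/\ell_s$,

$$
\boxed{\;\delta_2(b)=\frac{\mathcal N}{\lambda}\int_{|K|<\mu}\frac{d^DK}{(2\pi)^D\,|K|}\;\Delta_D(2|K|;b)\;\mathcal F\big(\alpha'K^2,\ \alpha'\lambda^2K_1^2\big)+O(e^{-2\mu b})\;}\tag{1.1}
$$

where

$$
\mathcal N=2V\kappa^4T^3(\gamma-\sigma)^4,\qquad 
\mathcal F(a,w)=a\,\frac{\Gamma(1-a)\,\Gamma(-w)}{\Gamma(1-a-w)}. \tag{1.2}
$$

The poles at $w=1,2,\dots$ are defined by $w\to w+i0$, and the double pole at $K_1=0$ by its Hadamard finite part. For D-particles I average over spins. This removes the spin-orbit force, which is already known from the annulus (Morales *et al* 1998).

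The derivation rests on three standard facts of string perturbation theory: factorization, the disk amplitude of two massless closed strings, and the non-renormalization of the BPS tension and charge. The high-energy limit of section 5.2 assumes, in addition, Regge boundedness.

Several ideas are borrowed. Second-order forces and tidal effects are obtained from Compton amplitudes in the theory of gravitating binaries (Neill and Rothstein 2013, Bern *et al* 2021). Tidal excitation is familiar for fundamental strings, scattering off each other (Amati *et al* 1987) or off D-branes (D'Appollonio *et al* 2010). Here the excited object is the D-brane itself.

Sections 2 and 3 derive (1.1). Section 4 expands and checks it, section 5 studies its imaginary part, and section 6 treats other configurations.

## 2 Second-order force: supergravity

### 2.1 A Newtonian problem

Put brane 1 at rest. Its field is determined by the harmonic function

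$$
H=1+h,\qquad h(x)=Q\,\Delta_{D+1}(0;|x|),\qquad Q=2\kappa^2T. \tag{2.1}
$$

The Born-Infeld and Wess-Zumino terms of brane 2, whose mass is $M=TV$, reduce in this field to

$$
L=-\frac MH\left(\sqrt{1-H\,(dx/dt)^2}-\sigma\right)-M\sigma. \tag{2.2}
$$

Call the conserved energy $M\gamma$ and the momentum $\Pi$. The Legendre transformation gives

$$
\big(1-H\,(dx/dt)^2\big)^{-1/2}=H(\gamma-\sigma)+\sigma=\sqrt{1+H\,\Pi^2/M^2}.
$$

Squaring the second equality, we find a relation that is exactly linear in $h$:

$$
\frac{\Pi^2}{M^2}=\lambda^2+2\phi,\qquad \phi=\chi h,\qquad \chi=\tfrac12(\gamma-\sigma)^2. \tag{2.3}
$$

The orbits and phase shifts are therefore those of a Newtonian particle with action $M\int d\tau\,(\frac12\dot x^2+\phi)$ and asymptotic speed $\lambda$. To first order,

$$
\delta_1\simeq M\int d\tau\,\phi=\frac{M\chi Q}{\lambda}\,\Delta_D(0;b), \tag{2.4}
$$

which is the long-distance limit of the annulus. Note also that $\mathcal N=2M\chi^2Q^2$.

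### 2.2 Recoil

The background solves the supergravity equations for any harmonic $h$. We may thus take $\phi$ to be a sum of static waves $\phi_ie^{ik_i\cdot x}$, with complex momenta obeying $k_i^2=0$. The term bilinear in two waves in the stationary action is then their complete tree amplitude on brane 2, bulk interactions included.

The displacement $z$ from the straight trajectory obeys $\ddot z=\nabla\phi$, and contributes $\frac M2\int d\tau\,z\cdot\nabla\phi$ to the action. The $\tau$ integral forces the two waves to have opposite components $\pm k$ along the motion. They oscillate on the brane with frequencies $\pm\omega$, where $\omega=\lambda k$, so that $z=-\nabla\phi/\omega^2$. Each ordered pair of waves contributes to the Lagrangian

$$
M\phi_1\phi_2\,\frac{k_1\cdot k_2}{2\omega^2}=-M\phi_1\phi_2\,\frac aw, \tag{2.5}
$$

where

$$
q=k_1+k_2,\qquad a=-\frac{\alpha'q^2}{4},\qquad w=\alpha'\omega^2. \tag{2.6}
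$$

We invert $d^2/d\tau^2$ with the time-symmetric Green function, which amounts to taking the finite part at $\omega=0$. Section 4.2 confirms that this gives the phase shift at fixed angular momentum.

## 3 Second-order force: string theory

### 3.1 Two waves on a disk

The disk amplitude of any two massless closed-string bosons is a kinematic polynomial, independent of $\alpha'$, multiplied by

$$
\frac{\Gamma(-a)\,\Gamma(-w)}{\Gamma(1-a-w)}
$$

(Klebanov and Thorlacius 1996, Garousi and Myers 1996; see Hashimoto and Klebanov 1997 for a review). The factor is the same for Neveu-Schwarz and Ramond-Ramond states. Every such amplitude therefore equals its supergravity limit times

$$
F(a,w)=\frac{\Gamma(1-a)\,\Gamma(1-w)}{\Gamma(1-a-w)}. \tag{3.1}
$$

Applied to (2.5), this gives the exact disk amplitude of our two waves:

$$
-M\phi_1\phi_2\,\frac aw\,F(a,w)=M\phi_1\phi_2\,\mathcal F(a,w). \tag{3.2}
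$$

Expanding $(1-y)^{-a}$ in Euler's integral $\int_0^1dy\,y^{-w-1}(1-y)^{-a}$, we find for $a<1$

$$
\mathcal F(a,w)=\sum_{N=0}^\infty\frac{R_N(a)}{N-w},\qquad R_N(a)=\frac{a\,(a)_N}{N!}. \tag{3.3}
$$

The term $N=0$ is the recoil. The others are oscillators of frequency $\sqrt N/\ell_s$, the massive open strings of brane 2. The amplitude has no pole at $q^2=0$, a fact we will need shortly.

### 3.2 Three boundaries

The connected surfaces of order $g_s$ that touch both branes have genus zero and three boundaries. We place two boundaries on brane 1 and one on brane 2. The opposite assignment doubles the answer. Let $\mathcal A(q)$ be the Fourier transform of this contribution with respect to $b$.

I use factorization in the following form (Witten 2012, Moosavian *et al* 2020). The amplitude is a finite sum of string-field Feynman diagrams. Their vertices are entire functions of the momenta, with Gaussian decay at large spacelike momenta. Singularities arise only from propagators, and the residues at massless poles are products of on-shell amplitudes. Collective coordinates are treated as such, as in section 2.2 (see Sen and Stefański 2025).

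A diagram containing a stretched open string, or a vertex that touches both branes, falls off like a Gaussian in $b$. In all other diagrams the branes communicate through closed-string propagators.

At genus zero such a propagator must separate one boundary from the other two, so there are at most three of them. Two carry momenta $k_1$ and $k_2$ transverse to brane 1. The third carries $q=k_1+k_2$, which is transverse to both branes. Each is a massless pole plus a function analytic in the strip where the imaginary part of its momentum is smaller than $2/\ell_s$, the first closed-string mass.

Open-string propagators on brane 1 carry none of these momenta. Those on brane 2 depend only on $\omega=\lambda k$, and not on $q$.

Now consider the residue at $k_1^2=k_2^2=0$. The massless state emitted by a disk on brane 1 is the linearized field (2.1), with Fourier transform $Q/k_i^2$ (Di Vecchia *et al* 1997). The disk on brane 2 absorbs the two states with amplitude (3.2). The integral along its trajectory gives a factor $1/\lambda$. Hence $\mathcal A$ has the same double residue as

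$$
\mathcal A_0(q)=\frac{M\chi^2Q^2}{\lambda}\int\frac{d^{D+1}k_1}{(2\pi)^{D+1}}\;
\frac{e^{-\Lambda(k_1^2+k_2^2)}}{k_1^2\,k_2^2}\,
\left(-\frac{\alpha'k_1\cdot k_2}{2}\right)\frac{\mathcal F(a,w)}{a}. \tag{3.4}
$$

The Gaussian, with $\Lambda$ sufficiently large, ensures ultraviolet convergence. The factor in parentheses equals $a$ on the poles, and is written in this way to keep the integral infrared finite for all $D\ge3$.

Every term of $\mathcal A-\mathcal A_0$ lacks at least one of the poles $1/k_1^2$ and $1/k_2^2$. Choose as integration variable the momentum of the surviving pole, if there is one. Then $q$ enters only through factors analytic in the strip, and possibly through one factor $1/q^2$. Using rotation invariance we conclude that

$$
\mathcal A(q)=\mathcal A_0(q)+\frac C{q^2}+\big(\text{analytic for }|{\rm Im}\,q|<2/\ell_s\big). \tag{3.5}
$$

The non-analytic part of $\mathcal A_0$ scales at small $q$ as $|q|^{D-3}$, up to a logarithm. So $C$ is the full residue of $\mathcal A$ at $q^2=0$. It factorizes into on-shell one-point functions, on the disk for brane 2 and on the annulus for brane 1. The latter are the order-$g_s$ corrections to the tension, to its dilaton derivative and to the Ramond-Ramond charge. Charge quantization and the BPS condition forbid all three, and thus $C=0$.

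### 3.3 The two-particle cut

It remains to find the discontinuity of $\mathcal A_0$. At fixed $k$, the other $D$ integrations in (3.4) form a bubble diagram with two particles of mass $|k|$. On its cut the Gaussian equals one, and the last two factors combine into $\mathcal F$.

The spectral density of the bubble is the two-body phase space. In position space this statement reads

$$
\Delta_D(|k|;b)^2=\int\frac{d^{D-1}K_\perp}{(2\pi)^{D-1}\,E}\;\Delta_D(2E;b),\qquad E=\sqrt{k^2+K_\perp^2}. \tag{3.6}
$$

The component of mass $2E$ has $q^2=-4E^2$, so it is multiplied by $\mathcal F(\alpha'E^2,\alpha'\lambda^2k^2)$. The first singularity of $\mathcal F$ itself as a function of $q^2$ is at $a=1$, on the edge of the strip.

We now deform the contour of the Fourier integral out to $|{\rm Im}\,q|=2\mu$. It wraps the part $E<\mu$ of the cut, and the rest of the contour contributes $O(e^{-2\mu b})$. Restore the integral $\int dk/2\pi$, combine $k$ and $K_\perp$ into the vector $K=(k,K_\perp)$, and multiply by two for the opposite assignment of boundaries. The result is (1.1).

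## 4 Long-distance expansion and checks

### 4.1 All orders in $\alpha'$

At large $b$ the integral (1.1) is dominated by small $K$. By Watson's lemma its asymptotic series follows from the expansion of $\mathcal F$ at the origin. The formula of Aomoto (1990) and Drinfeld (1991) states that

$$
F=1-\sum_{m,n\ge1}\zeta_{mn}\,a^mw^n,\qquad 
\zeta_{mn}=\sum_{j_1>\cdots>j_n\ge1}\frac1{j_1^{m+1}j_2\cdots j_n}.
$$

Therefore

$$
\mathcal F=-\frac aw+\sum_{m,n\ge1}\zeta_{mn}\,a^{m+1}w^{n-1}. \tag{4.1}
$$

With $j=m+n$ and $\hat K=K/|K|$, the integrals we need are

$$
\int_{S^{D-1}}\hat K_1^{\,2n-2}=\frac{2\pi^{\frac{D-1}2}\,\Gamma(n-\frac12)}{\Gamma(\frac D2-1+n)},
$$

$$
\int_0^\infty dE\,E^{D-2+2j}\,\Delta_D(2E;b)=\frac{\Gamma(\frac{D-1}2+j)\,\Gamma(D-\frac32+j)}{8\pi^{D/2}\,b^{2D-3+2j}}. \tag{4.2}
$$

The second is the Mellin transform of a Bessel function. The first holds also for $n=0$, as a finite part. The recoil term, $m=n=0$, gives

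$$
\delta_2^{\rm sugra}=\frac{\Gamma(\frac{D-1}2)\,\Gamma(D-\frac32)}{2(2\pi)^D\,\Gamma(\frac D2-1)}\;\frac{\mathcal N}{\lambda^3\,b^{2D-3}}, \tag{4.3}
$$

and the complete series is

$$
\frac{\delta_2}{\delta_2^{\rm sugra}}\sim1+\frac12\sum_{m,n\ge1}\zeta_{mn}\,
\frac{(\frac12)_{n-1}\,(\frac{D-1}2)_{m+n}\,(D-\frac32)_{m+n}}{(\frac D2-1)_n}\;\lambda^{2n}\left(\frac{\alpha'}{b^2}\right)^{m+n}. \tag{4.4}
$$

All coefficients are positive, so every power correction is attractive.

For D-particles, $T=1/g_s\ell_s$ and $\kappa^2T^2=64\pi^7\alpha'^3$. The series then begins

$$
\delta_2\sim\frac{155925\,\pi^7}{64}\,g_s\frac{(\gamma-\sigma)^4}{\lambda^3}\left(\frac{\ell_s}b\right)^{13}
\left\{1+\frac{4095}{32}\frac{\lambda^2\alpha'^2}{b^4}\left[\zeta(2)+\frac{187}4\zeta(3)\Big(1+\frac{\lambda^2}8\Big)\frac{\alpha'}{b^2}+\cdots\right]\right\}. \tag{4.5}
$$

At low velocity the corrections with $n=1$ dominate. They are independent of $\omega$, and $a$ acts as $\alpha'\nabla^2/4$ on the product of the two waves. They thus correspond to the potential

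$$
U(x)\sim-2M\chi^2\sum_{k\ge2}\zeta(k)\left(\frac{\alpha'\nabla^2}4\right)^kh(x)^2. \tag{4.6}
$$

For two branes $\chi\simeq v^4/8$, and this is an infinite series of $v^8$ interactions. For a brane and an antibrane at rest $\chi=2$, and it corrects the static potential.

### 4.2 Geodesics and the eleventh dimension

Equation (4.3) can be checked without any Fourier transform. The radial action of (2.3), at angular momentum $M\lambda b$, is

$$
2M\int dr\,\sqrt{\lambda^2(1-b^2/r^2)+2\phi}.
$$

Here $\phi=\phi_0/r^{D-1}$, with $\phi_0=\chi Q\,\Gamma(\frac{D-1}2)/4\pi^{(D+1)/2}$. The term of second order in $\phi$ is the finite part

$$
-\frac M{\lambda^3}\int_b^\infty\frac{dr\;\phi^2}{(1-b^2/r^2)^{3/2}}
=\frac{\sqrt\pi\,\Gamma(D-\frac32)}{\Gamma(D-2)}\,\frac{M\phi_0^2}{\lambda^3\,b^{2D-3}}. \tag{4.7}
$$

By the duplication formula this is half of (4.3), as it should be for one recoiling brane. At low velocity it includes the effect of the $v^6$ force. Since all corrections in (4.4) carry an extra $\lambda^2$, that force has no power corrections in $\alpha'$. This agrees with the supersymmetry argument of Paban *et al* (1998).

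The first string correction can be compared with M-theory. There the four-graviton amplitude is the supergravity amplitude times

$$
1+\frac{\ell_{11}^6\,stu}{384}+\cdots,\qquad 2\kappa_{11}^2=(2\pi)^5\ell_{11}^9
$$

(see Chester *et al* 2018). A D-particle is a graviton with momentum $T$ along the circle, so $stu\simeq4T^2\omega^2q^2$. The duality gives $\ell_{11}^3T=2\pi\alpha'$. The factor becomes

$$
1+\frac{\pi^2}{24}\,\alpha'^2\omega^2q^2=1-\zeta(2)\,aw,
$$

which is the start of the expansion of $F$. This confirms the sign and normalization of the $\zeta(2)$ term.

## 5 Absorption and the size of fast D-particles

### 5.1 Exciting the open strings

The series (4.4) is real and divergent, and is of no use for $b\lesssim\lambda\ell_s$. The integral (1.1) covers this region too. Its imaginary part comes from the poles $N\ge1$ of (3.3), which lie at $K_1=\pm m_N$ with $m_N=\sqrt N/\lambda\ell_s$. Since

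$$
\int\frac{dK_1}{2\pi}\;{\rm Im}\,\frac1{N-\alpha'\lambda^2K_1^2-i0}=\frac1{2\lambda\ell_s\sqrt N},
$$

we find $2\,{\rm Im}\,\delta_2=P+O(e^{-2\mu b})$, where

$$
P=\frac{\mathcal N}{\lambda^2\ell_s}\sum_{N\ge1}\frac1{\sqrt N}\int_{E<\mu}\frac{d^{D-1}K_\perp}{(2\pi)^{D-1}E}\;R_N(\alpha'E^2)\,\Delta_D(2E;b),\qquad E^2=m_N^2+K_\perp^2. \tag{5.1}
$$

The $N$th term is the probability that one of the branes leaves the collision carrying an open string of level $N$. It is non-negative, as unitarity requires.

Only levels $N<\lambda^2$ enter the sum. For $\lambda>1$ and $\mu>m_1$, the first level decays at large $b$ as $e^{-2b/\lambda\ell_s}$, up to powers. Pair creation on the annulus decays like a Gaussian. Tidal absorption therefore dominates at sufficiently large distance, however small $g_s$ may be.

### 5.2 The high-energy limit

Let $\lambda\to\infty$, with $b$ in the window

$$
\ell_s\log\lambda\ll b\ll\lambda\ell_s. \tag{5.2}
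$$

I assume here the usual Regge bound, that the amplitude at fixed momentum transfer grows at most like a power of the energy. The coefficient of the error term in (1.1) is then bounded by a power of $\lambda$, and this term is negligible in the window.

To evaluate (5.1), write

$$
\frac{R_N(a)}{\sqrt N}=\frac{a^2}{N^{3/2}}\prod_{j=1}^{N-1}\Big(1+\frac aj\Big),\qquad a=\ell_s^2E^2.
$$

Because $a\le\ell_sE$ and $N<\lambda^2$, the product is at most

$$
e^{a(1+\log N)}\le e^{\ell_sE\,(1+2\log\lambda)}\le e^{Eb}.
$$

The propagator decays as $e^{-2Eb}$. The measure is proportional to $|K_\perp|^{D-3}dE$, which is at most $E^{D-3}dE$. Dominated convergence therefore applies to the sum over $N$ and to the integral over $Eb$.

At fixed $N$ and $Eb$ the product tends to one and $m_Nb\to0$. Using (3.6) we obtain

$$
P\simeq\zeta(\tfrac32)\,\frac{\mathcal N}{\lambda^2\ell_s}\left(\frac{\alpha'\nabla_b^2}4\right)^2\Delta_D(0;b)^2
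\simeq\zeta(\tfrac32)\,\frac{D(D-1)\,\Gamma(\frac D2)^2}{8\pi^D}\;\frac{V\kappa^4T^3\ell_s^3\,\gamma^2}{b^{2D}}. \tag{5.3}
$$

The last step uses $\nabla^4b^{4-2D}=4D(D-1)(D-2)^2\,b^{-2D}$. The levels are populated in proportion to $N^{-3/2}$. For two D-particles,

$$
P\simeq63\cdot2^{14}\,\pi^6\,\zeta(\tfrac32)\;g_s\gamma^2\left(\frac{\ell_s}b\right)^{16}. \tag{5.4}
$$

A given small excitation probability $P$ is thus reached at

$$
b\simeq3.9\;\ell_s\left(\frac{g_s\gamma^2}P\right)^{1/16}, \tag{5.5}
$$

which lies inside the window (5.2) at high enough energy. The absorptive radius at this order grows like $\gamma^{1/8}$, and eventually exceeds the logarithmic radius of the annulus.

I have not bounded the higher orders in $g_s$. Power counting suggests that each further exchange costs a factor $g_s\gamma(\ell_s/b)^8$, which is of order $\sqrt{g_sP}$ at the radius (5.5), but this is only an estimate.

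## 6 Other configurations

### 6.1 Many D-particles

With three or more D-particles, the three boundaries may lie on distinct branes. The resulting three-body force was calculated in supergravity by Okawa and Yoneya (1999), and its $R^4$ correction by Helling *et al* (1999). We can now give all the power corrections.

Associate to particle $i$, of ten-velocity $u_i$ and charge $\sigma_i=\pm1$, the null eleven-vector $e_i=(u_i,\sigma_i)$. Its linearized field is the eleven-dimensional metric perturbation $h_i\,e_{iM}e_{iN}$. The tidal tensor felt by particle 3 is

$$
\mathcal E_{MN}=R_{MPNQ}\,e_3^Pe_3^Q .
$$

For a wave emitted by particle $i$ this equals $\frac12h_i(f_ie_3)_M(f_ie_3)_N$, up to a conventional sign, where $f_i=k_i\wedge e_i$.

The gravitational Compton amplitude of a scalar is proportional, for any mass and in any dimension, to

$$
\frac{(f_1e_3\cdot f_2e_3)^2}{\omega^2q^2}\ \propto\ \frac{\mathcal E_1\cdot\mathcal E_2}{aw}
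$$

(Choi *et al* 1995, Brandhuber *et al* 2021). When $e_1=e_2$ we have $\mathcal E_1\cdot\mathcal E_2=\phi_1\phi_2(k_1\cdot k_2)^2$, so (2.5) fixes the normalization. After multiplying by $F$, the disk amplitude is

$$
\frac{M\alpha'^2}4\;\mathcal E_1\cdot\mathcal E_2\;\frac{\mathcal F(a,w)}{a^2}. \tag{6.1}
$$

By (4.1), its difference from supergravity has no massless poles. It is generated by the worldline action

$$
I_{\rm tidal}=\frac M2\sum_{m,n\ge1}\frac{\zeta_{mn}\,\alpha'^{\,m+n}}{2^m}\int d\tau\,\Big(\partial_{\nu_1}\cdots\partial_{\nu_{m-1}}\partial_\tau^{\,n-1}\mathcal E_{MN}\Big)^2. \tag{6.2}
$$

Subtract from the three-boundary amplitude its supergravity limit and the three contributions (6.2), one for each particle. What remains has vanishing residue on every pair of massless closed-string poles. In each of its terms two of the particles therefore interact only at short range, and the term is exponentially small.

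Hence, when all impact parameters are large, the power corrections in $\alpha'$ at order $g_s$ are given by the sum of (6.2) over the particles. Each term is evaluated on a straight trajectory, in the total linearized field of the others.

### 6.2 Branes at angles

Finally, let two D$p$-branes differ by rotations $\theta_\alpha$ in $r\le3$ orthogonal planes, with $p+r\le8$. A boost counts as an imaginary angle. Define

$$
x_\alpha=\sin^2\theta_\alpha,\qquad X=\sum_\alpha x_\alpha,\qquad c=\prod_\alpha\cos\theta_\alpha,\qquad \chi=1-\frac X2-c.
$$

In Euclidean notation for the metric, the Lagrangian density of brane 2 is

$$
-\frac TH\left[\sqrt{\det(g_\parallel+Hg_\perp)}-\Omega\right].
$$

Here $g_\parallel$ and $g_\perp$ are the pullbacks of the flat metric along and across brane 1, and $\Omega$ is the pullback of its volume form. Magnetic couplings would source worldvolume fields only if $r\ge4$.

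Let $z$ be the normal displacement, with component $z_\alpha$ in the $\alpha$th plane. To second order the density is $T$ times

$$
-\tfrac12(\partial z)^2+\chi\,(h+z\cdot\nabla h)-h\sum_\alpha\sin\theta_\alpha\Big(\cos\theta_\alpha-\frac c{\cos\theta_\alpha}\Big)\partial_\alpha z_\alpha-Yh^2, \tag{6.3}
$$

where $Y=\chi+\frac18X^2-\frac14\sum_\alpha x_\alpha^2$.

A wave with momentum $\xi_\alpha$ in the $\alpha$th plane has $\omega^2=-\sum_\alpha x_\alpha\xi_\alpha^2$ on brane 2. It exerts on $z_\alpha$ the force $ih\,\xi_\alpha g_\alpha$, with

$$
g_\alpha=(\chi+x_\alpha)\cos\theta_\alpha-\frac{x_\alpha\,c}{\cos\theta_\alpha}.
$$

Squaring gives

$$
g_\alpha^2-\chi^2=x_\alpha\Big[2\chi+x_\alpha-\big(1-\tfrac X2+x_\alpha\big)^2+\prod_{\beta\ne\alpha}(1-x_\beta)\Big]=2x_\alpha Y. \tag{6.4}
$$

The last equality holds because the product has at most two factors. Eliminating $z$, we find for a pair of waves

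$$
Th_1h_2\left[\frac{\chi^2\,k_1\cdot k_2-\sum_\alpha\xi_\alpha^2\,(g_\alpha^2-\chi^2)}{2\omega^2}-Y\right]=T\chi^2h_1h_2\,\frac{k_1\cdot k_2}{2\omega^2}. \tag{6.5}
$$

This is (2.5) again, and the calculation of section 3 can be repeated. In (1.1) the vector $K$ still has $8-p$ components, and one replaces

$$
\frac{\mathcal N}\lambda\to\frac{2VT\chi^2Q^2}{\prod_\alpha|\sin\theta_\alpha|},\qquad 
\Delta_D\to\Delta_{9-p-r},\qquad 
\lambda^2K_1^2\to-\sum_\alpha x_\alpha K_\alpha^2. \tag{6.6}
$$

Now $V$ is the volume of the common directions, including time for static branes.

The recoil term can be infrared divergent in this case, because a localized force bends an infinite brane. I therefore claim (6.6) only for the power corrections, that is for the sum in (4.1). They are all proportional to $\chi^2$, and vanish at the supersymmetric angles of Berkooz *et al* (1996).

The main problem left open is the exponentially small remainder in (1.1). It involves massive closed strings, and would be needed to follow $\delta_2$ down to the substringy distances described by the matrix model.

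## Note on conventions

The S-matrix is $e^{i\delta}$, so that attraction gives $\delta>0$. This sign is opposite to that of the long-distance phase shift in Bachas (1998). The Einstein action has coefficient $1/2\kappa^2$, with $2\kappa^2=(2\pi)^7g_s^2\alpha'^4$, and $\kappa^2T^2=\pi(4\pi^2\alpha')^{3-p}$. The propagator $\Delta_D(m;b)$ is the Fourier transform of $1/(q^2+m^2)$. The symbol $(a)_n$ stands for $a(a+1)\cdots(a+n-1)$.
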